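\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem*{theoremu}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\pow}[1]{\llbracket #1 \rrbracket}
\newcommand{\cur}[1]{\mathcal{#1}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\lcris}{\log\text{-}\mathrm{cris}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\et}{\text{\'et}}
\newcommand{\bu}{\bullet}

\title[Dwork's lemma and the Lefschetz $(1,1)$ theorem]{Dwork's lemma and the semistable Lefschetz $(1,1)$ theorem in equicharacteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
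We give a short proof of the theorem of Lazda and P\'al which decides, in terms of the first Chern class, whether a rational (logarithmic) line bundle lifts from the special fibre of a semistable scheme over $k\pow{t}$. The lift is written down as a cocycle, by applying Dwork's integrality lemma to the \v{C}ech--Alexander complex over $W\pow{t}$. Neither the de Rham--Witt complex nor the hard Lefschetz theorem is used, and the scheme need only be proper.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Over the complex numbers, the Lefschetz $(1,1)$ theorem holds because the exponential turns a multiplicative problem about line bundles into an additive one. Berthelot and Ogus \cite[Theorem 3.8]{BO83} used the $p$-adic exponential in the same way to lift line bundles from characteristic $p$ to characteristic $0$. Yamashita \cite{Yam11} extended their result to semistable schemes, and his theorem has recently been reproved using $K$-theory \cite{BLMP26}.

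Over $k\pow{t}$, with $k$ perfect of characteristic $p$, the ideal $(t)$ has no exponential, and the known proofs are less direct. For smooth families, de Jong \cite{dJ} obtained a lifting criterion under additional hypotheses. Morrow proved the general smooth case, first using topological cyclic homology \cite{Mor14} and then using logarithmic Hodge--Witt sheaves \cite{Mor15}. The semistable case is due to Lazda and P\'al \cite{LP19}, and the purpose of this article is to give a simpler proof of their theorem.

Let $\cur X$ be a proper semistable scheme over $k\pow{t}$, with fibres $X_0$ and $X$. The rigid cohomology $H^2_\rig(X/\cur E^\dagger)$ of \cite{LP16} is a vector space over the bounded Robba ring. Its base change $H^2_\rig(X/\cur R)$ to the Robba ring contains the log-crystalline cohomology of $X_0$, and hence the Chern classes of line bundles on $X_0$.

\begin{theoremu}[\ref{main}]
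An element $\cur L$ of $\Pic(X_0)_\Q$ (resp.\ $\Pic(X_0^\times)_\Q$) comes from $\Pic(\cur X)_\Q$ (resp.\ $\Pic(\cur X^\times)_\Q$) precisely when the class $c_1(\cur L)\in H^2_\rig(X/\cur R)$ belongs to $H^2_\rig(X/\cur E^\dagger)$.
\end{theoremu}

For projective $\cur X$ this is \cite[Theorem 4.5]{LP19}. The proof given there first establishes several exact sequences of logarithmic Hodge--Witt sheaves. It then compares their cohomology with the log-crystalline cohomology of $\cur X$ over $W$, and descends from $\bar k$ to $k$ by N\'eron--Popescu desingularisation. Finally, it passes from cohomology over $W$ to cohomology over $W\pow{t}$ by using the hard Lefschetz theorem to degenerate a Leray spectral sequence.

None of these steps is needed if one works over $W\pow{t}$ throughout. Cohomology over this base is computed by a cosimplicial ring $B^\bu$ carrying a lift $\varphi$ of Frobenius, and the map
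\[ \ell:1+tB^\bu\longrightarrow tB^\bu,\qquad \ell(u)=\frac1p\log\frac{u^p}{\varphi(u)} \]
is an isomorphism, since it is the identity on $t$-adic graded pieces. Its inverse replaces the missing exponential. The hypothesis on $c_1(\cur L)$ shows that the obstruction to lifting is represented by a cocycle in $1+tB^2$ whose image under $\ell$ is a coboundary, and a multiple of the obstruction therefore vanishes.

The map $\ell$ is classical. Its bijectivity is a form of the Dieudonn\'e--Dwork lemma \cite{Dwo58}, and it appears in Kato's symbol map to syntomic cohomology \cite{Kat87}. Our calculation can be read as an explicit instance of the relation between $\mathbb G_m$ and syntomic cohomology of weight one \cite[Theorem 7.5.6]{BL22}, taken relative to a base with Frobenius as in \cite{AKN23}, although we use no results from those theories. The use of the exponential of a crystalline cocycle follows \cite{BO83}. What we add is the observation that these tools, applied over $W\pow{t}$, prove the theorem directly. We take as known the foundations of log-crystalline cohomology, Grothendieck's existence theorem, and the comparison with rigid cohomology that is needed to state the result.

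In \S\ref{prelim} we recall the facts we need about log-crystalline cohomology and describe $B^\bu$. In \S\ref{lift} we carry out the cocycle calculation, which is the heart of the proof. In \S\ref{final} we reduce logarithmic line bundles to ordinary ones and deduce the theorem.

\subsection*{Notations and conventions}

We fix a perfect field $k$ of characteristic $p>0$, allowing $p=2$, and put
\[ W=W(k),\qquad K=W[1/p],\qquad R=k\pow{t},\qquad S=W\pow{t},\qquad S_n=S/(p^{n+1},t^{n+1}). \]
Let $\cur E^+=S[1/p]$, and let $\cur R^+\subset K\pow{t}$ be the ring of series converging on the open unit disc. Both lie in the Robba ring $\cur R$, and $\cur E^\dagger\subset\cur R$ is the subring of series with bounded coefficients. Thus
\[ \cur R^+\cap\cur E^\dagger=\cur E^+. \]
The Frobenius $\sigma$ of $W$ is extended to all these rings by $\sigma(t)=t^p$. We write $A_\Q=A\otimes_\Z\Q$.

Throughout, $\cur X$ is a proper $R$-scheme which is semistable, that is, \'etale locally \'etale over some $R[x_1,\ldots,x_d]/(x_1\cdots x_c-t)$. Its generic fibre is $X$, and $X_n=\cur X\otimes_RR/(t^{n+1})$. The divisor $X_0$ defines a log structure $\cur M$ on $\cur X$, with inverse image $\cur M_n$ on $X_n$. We give $S$ and its quotients (including $W=S/t$) the log structure $1\mapsto t$. A superscript $\times$ indicates these log structures, while a superscript $*$ on a ring denotes its units. By definition,
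\[ \Pic(\cur X^\times)=H^1_\et(\cur X,\cur M^\gp),\qquad \Pic(X_0^\times)=H^1_\et(X_0,\cur M_0^\gp). \]
The differential of a cosimplicial abelian group, additive or multiplicative, is written $\partial$. Reduction modulo $t$ is denoted by a bar.

\section{Preliminaries on log-crystalline cohomology}\label{prelim}

Everything in this section is standard. We abbreviate
\[ H^i(\cur X)=H^i_{\lcris}(\cur X^\times/S^\times),\qquad H^i(X_0)=H^i_{\lcris}(X_0^\times/W^\times). \]
The morphism $\cur X^\times\to\mathrm{Spec}(R)^\times$ is proper, log smooth and of Cartier type. The following two facts therefore hold \cite[\S2]{HK94}, \cite[\S1]{Bei13}.
\begin{itemize}
\item[(A)] The complex $\mathbf R\Gamma_{\lcris}(\cur X^\times/S^\times)$ is perfect over $S$. Its derived base changes to $S_n$ and to $W$ are $\mathbf R\Gamma_{\lcris}(X_n^\times/S_n^\times)$ and $\mathbf R\Gamma_{\lcris}(X_0^\times/W^\times)$. In particular, it is the derived limit of the former.
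\item[(B)] The Frobenius $\varphi$ induces isomorphisms $\sigma^*H^i(\cur X)_\Q\cong H^i(\cur X)_\Q$.
\end{itemize}

\begin{lemma}\label{free}
Each $H^i(\cur X)_\Q$ is a finite free $\cur E^+$-module, whose reduction modulo $t$ is $H^i(X_0)_\Q$. In particular, there is an $e\geq0$ such that $p^e$ kills the cokernel of $H^1(\cur X)\to H^1(X_0)$.
\end{lemma}

\begin{proof}
By Weierstrass preparation, $\cur E^+$ is a principal ideal domain whose non-zero ideals have finite codimension over $K$. It is free of rank $p$ over itself via $\sigma$. By (B), the torsion submodule $T\subset H^i(\cur X)_\Q$ satisfies $\sigma^*T\cong T$. Hence $p\dim_KT=\dim_KT$, and $T=0$. The remaining claims follow from the long exact sequence
\[ \cdots\to H^i(\cur X)\xrightarrow{\ t\ }H^i(\cur X)\to H^i(X_0)\to H^{i+1}(\cur X)\xrightarrow{\ t\ }\cdots \]
given by (A), since $H^1(X_0)$ is finitely generated over $W$.
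\end{proof}

We next recall the \v{C}ech--Alexander complex. Let $U\to\cur X$ be an \'etale map whose image contains $X_0$, where $U$ is a finite disjoint union of affine schemes, each \'etale over some $R[x_1,\ldots,x_d]/(x_1\cdots x_c-t)$. Put $U_n=U\times_{\cur X}X_n$, and let $U_n^\bu$ be the \v{C}ech nerve of $U_n\to X_n$. Each $U_n^q$ is affine, because $\cur X$ is separated.

\begin{proposition}\label{cech}
There is a cosimplicial $S$-algebra $B^\bu$, with a $\sigma$-semilinear ring endomorphism $\varphi$ and compatible maps of cosimplicial $S$-algebras $B^\bu\to\cur O(U_n^\bu)$, having the following properties.
\begin{enumerate}
\item As an $S$-module, $B^q$ is the $(p,t)$-adic completion of a free module, and $\varphi(b)\equiv b^p \bmod pB^q$ for all $b\in B^q$.
\item The complexes $B^\bu$ and $\bar B^\bu=B^\bu/t$ compute $H^*(\cur X)$ and $H^*(X_0)$, compatibly with Frobenius and restriction.
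\item The map $\bar B^q\to\cur O(U_0^q)$ is surjective and its kernel $J^q$ has divided powers. Every lift to $B^q$ of a unit of $\cur O(U_0^q)$ is a unit.
\end{enumerate}
\end{proposition}

\begin{proof}
Lift each piece of $U_n$ to an \'etale scheme over $S_n[x_1,\ldots,x_d]/(x_1\cdots x_c-t)$, with log structure given by $x_1,\ldots,x_c$. This yields compatible log smooth lifts $T_n$ of $U_n^\times$, flat over $S_n$. By \'etaleness, $\sigma$ and $x_i\mapsto x_i^p$ determine compatible lifts of Frobenius to the log schemes $T_n$.

Let $D_n^q$ be the log PD-envelope of $U_n^q$ in the $(q+1)$-fold product of $T_n$ over $S_n^\times$. It is a nil thickening of $U_n^q$, and hence affine. Set
\[ B_n^q=\cur O(D_n^q),\qquad B^q=\varprojlim_nB_n^q, \]
with the endomorphism $\varphi$ induced by functoriality.

Log smooth lifts are locally unique \cite[Proposition 3.14]{Kat89}, so \'etale locally $D^q_n$ is the envelope of a diagonal. By \cite[Proposition 6.5]{Kat89} it is thus, \'etale locally, a divided power polynomial algebra over $T_n$. It follows that $B_n^q$ is flat over $S_n$, and that its formation commutes with the base changes $S_{n+1}\to S_n$ and $S_n\to S_n/t$. As $S_n$ is local Artinian, any lift to $B^q$ of a $k$-basis of $B_0^q$ is a basis of every $B_n^q$. This proves the first half of (1).

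For the second half, note that $x^p=p!\,\gamma_p(x)$ for $x$ in a PD-ideal. The absolute Frobenius of $D_n^q\otimes\mathbb F_p$ therefore kills the PD-ideal, and so is a PD-morphism. It covers the absolute Frobenius of $U_n^q$ and of the product of the $T_n\otimes\mathbb F_p$. By the universal property of the envelope, it equals $\varphi$ modulo $p$.

Since $T_n$ is log smooth, the object $(U_n,T_n)$ covers the final object of the log-crystalline topos of $X_n^\times/S_n^\times$, and its \v{C}ech nerve is $(U_n^\bu,D_n^\bu)$; see \cite[\S\S1.5--1.6]{Bei13}. The $D_n^q$ being affine, $B_n^\bu$ computes $\mathbf R\Gamma_{\lcris}(X_n^\times/S_n^\times)$. In the same way, $B_n^\bu/t$ computes the cohomology of $X_0^\times$ over $(W/p^{n+1})^\times$. The transition maps are surjective, so (2) follows on taking limits and using (A).

Finally, $J^q$ is the limit of the PD-ideals of the rings $B_n^q/t$. The assertion about units holds because $B^q$ is $(p,t)$-adically complete and $B_0^q\to\cur O(U_0^q)$ has nil kernel.
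\end{proof}

The first Chern class of a line bundle on $X_0$ is defined by the boundary map of the sequence
\[ 1\to1+\cur J_\cris\to\cur O^*_\cris\to\cur O^*_{X_0}\to1 \]
on the log-crystalline site, followed by the logarithm
\[ \log:1+\cur J_\cris\to\cur O_\cris,\qquad \log(1+x)=\sum_{i\geq1}(-1)^{i-1}(i-1)!\,\gamma_i(x). \]
(The choice of an overall sign will not matter.) Using $\cur M^\gp$ in place of $\cur O^*$, one sees that $c_1$ factors through $\Pic(X_0^\times)$. The same definition on $\cur X$ gives $c_1:\Pic(\cur X)\to H^2(\cur X)$, compatibly with restriction to $X_0$. All these classes satisfy $\varphi(c_1)=pc_1$, since Frobenius pullback is multiplication by $p$ on the Picard groups.

Suppose that $L\in\Pic(X_0)$ is given by a cocycle $g_0\in\cur O(U_0^1)^*$. Lift $g_0$ to $g\in(B^1)^*$, and put $u=\partial g$. Then $\bar u\in1+J^2$, and by the definition of the boundary map,
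\begin{equation}\label{chern}
c_1(L)=[\log\bar u]\in H^2(\bar B^\bu).
\end{equation}
Since $x^p\in p\bar B^2$ for $x\in J^2$, we have $\bar u^p\in1+p\bar B^2$, and so $\bar u^{p^2}\in1+p^2\bar B^2$. In a $p$-adically complete ring without $p$-torsion, $\exp$ and $\log$ are inverse bijections between $(p^2)$ and $1+(p^2)$. Therefore
\begin{equation}\label{explog}
\bar u^{p^2}=\exp(p^2\log\bar u).
\end{equation}

\section{Lifting line bundles via Dwork's lemma}\label{lift}

Let $B$ be one of the rings $B^q$. By Proposition \ref{cech}(1), it is both $p$-adically and $t$-adically complete, and neither $B$ nor any $B/t^m$ has $p$-torsion. For $u\in B^*$ we may write $u^p/\varphi(u)=1+px$ with a unique $x\in B$, and we set
\[ \ell(u)=\frac1p\log\frac{u^p}{\varphi(u)}=\sum_{i\geq1}\frac{(-p)^{i-1}}{i}\,x^i. \]
The coefficients of this series lie in $\Z_p$ and tend to zero. We thus obtain homomorphisms $\ell:(B^q)^*\to B^q$. They commute with the cosimplicial structure maps, and hence with $\partial$. Directly from the definition,
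\begin{equation}\label{ellexp}
\ell\big(\exp(p^2a)\big)=p\big(pa-\varphi(a)\big)\qquad\text{for all }a\in B.
\end{equation}

\begin{lemma}[Dwork]\label{dwork}
The map $\ell$ restricts to an isomorphism $1+tB\to tB$.
\end{lemma}

\begin{proof}
Let $u=1+t^mb$ with $m\geq1$. Modulo $t^{m+1}$ we have $u^p\equiv1+pt^mb$ and $\varphi(u)\equiv1$. Hence $x\equiv t^mb$, and so $\ell(u)\equiv t^mb$. Thus $\ell$ respects the $t$-adic filtrations and is bijective on their graded pieces. Both groups are complete for these filtrations.
\end{proof}

We can now prove the key result. Let $e$ be as in Lemma \ref{free}; it depends only on $\cur X$.

\begin{theorem}\label{key}
Let $L\in\Pic(X_0)$. Suppose that $c_1(L)$ is the restriction of a class $\alpha\in H^2(\cur X)$ with $\varphi(\alpha)=p\alpha$. Then $L^{\otimes p^{e+2}}$ lifts to $\Pic(\cur X)$.
\end{theorem}

\begin{proof}
Choose $U$ so that $L$ is trivial on $U_0$, and let $g_0$, $g$ and $u=\partial g$ be as at the end of \S\ref{prelim}. Represent $\alpha$ by a cocycle $a\in B^2$. By \eqref{chern}, after changing $a$ by a coboundary we may assume that $\bar a=\log\bar u$. Since $\varphi(\alpha)=p\alpha$, there is a $b\in B^1$ with $pa-\varphi(a)=\partial b$. Put
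\[ w=u^{p^2}\exp(-p^2a). \]
By \eqref{explog} we have $w\in1+tB^2$, and by \eqref{ellexp} we have
\[ \ell(w)=\partial f,\qquad\text{where } f=p^2\ell(g)-pb\in B^1. \]

As $\ell(w)\in tB^2$, the reduction $\bar f$ is a cocycle. By the choice of $e$, the class of $p^e\bar f$ lifts to $H^1(B^\bu)$. Coboundaries also lift, so there is a cocycle $z\in B^1$ with $p^ef-z\in tB^1$. By Lemma \ref{dwork} we may write $p^ef-z=\ell(v)$ with $v\in1+tB^1$. Then
\[ \ell(\partial v)=p^e\partial f=\ell(w^{p^e}), \]
and Lemma \ref{dwork} again gives $\partial v=w^{p^e}$. Hence the unit $h=g^{p^{e+2}}v^{-1}$ satisfies
\[ \partial h=u^{p^{e+2}}w^{-p^e}=\exp(p^{e+2}a)\equiv1\bmod pB^2. \]

Since $p=0$ on $X_n$, the images of $h$ in the groups $\cur O(U_n^1)^*$ form a compatible system of cocycles. For $n=0$ the image is $g_0^{p^{e+2}}$, because $\bar v=1$. By \'etale descent we obtain a compatible system of line bundles on the $X_n$ extending $L^{\otimes p^{e+2}}$. As $\cur X$ is proper, Grothendieck's existence theorem \cite[Th\'eor\`eme 5.1.4]{EGA3} shows that this system comes from a line bundle on $\cur X$.
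\end{proof}

\section{The semistable Lefschetz $(1,1)$ theorem}\label{final}

It remains to treat logarithmic line bundles, and to express the hypothesis of Theorem \ref{key} in terms of rigid cohomology. The first point is settled by the regularity of $\cur X$.

\begin{lemma}\label{logpic}
The maps $\Pic(\cur X)\to\Pic(\cur X^\times)$ and $\Pic(X_0)\to\Pic(X_0^\times)$ are surjective.
\end{lemma}

\begin{proof}
Since $\cur X$ is regular, $\cur M^\gp/\cur O_{\cur X}^*$ is the \'etale sheaf of Weil divisors supported on $X_0$. This is $\bigoplus_\eta i_{\eta*}\Z$, where $i_\eta$ runs over the inclusions of the generic points $\eta$ of $X_0$. Its restriction to $X_0$ is $\cur M_0^\gp/\cur O^*_{X_0}$. On either scheme, the Leray spectral sequence embeds $H^1_\et(-,i_{\eta*}\Z)$ in $H^1_\et(\eta,\Z)$. The latter group vanishes, as a profinite group has no non-trivial continuous homomorphism to $\Z$. The claim now follows from the long exact sequence in cohomology.
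\end{proof}

For the second point, we recall how $c_1(\cur L)$ is regarded as an element of $H^2_\rig(X/\cur R)$. Write $H=H^2(\cur X)_\Q$. By Lemma \ref{free}, this is a free $\cur E^+$-module with $H/tH=H^2(X_0)_\Q$. The comparison of \cite[\S5.3]{LP16} consists of two identifications.
\begin{itemize}
\item[(C)] There is a canonical isomorphism $H\otimes_{\cur E^+}\cur E^\dagger\cong H^2_\rig(X/\cur E^\dagger)$ of $(\varphi,\nabla)$-modules, and hence an isomorphism $H\otimes_{\cur E^+}\cur R\cong H^2_\rig(X/\cur R)$. (Over the Amice ring both sides give the crystalline cohomology of $X$, and this identification descends to $\cur E^\dagger$ by \cite[Theorem 5.1]{Ked04}.)
\item[(D)] By Dwork's trick (cf.\ \cite[\S3]{Katz73}), reduction modulo $t$ has a unique $K$-linear, $\varphi$-equivariant section
\[ s:H^2(X_0)_\Q\to H\otimes_{\cur E^+}\cur R^+. \]
It identifies the kernel of the monodromy operator with $H^2_\rig(X/\cur R)^{\nabla=0}$.
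\end{itemize}
The Chern class of $\cur L$ in $H^2_\rig(X/\cur R)$ is by definition $s(c_1(\cur L))$.

\begin{theorem}\label{main}
Let $\cur X$ be a proper semistable scheme over $k\pow{t}$, and let $\cur L\in\Pic(X_0)_\Q$ (resp.\ $\Pic(X_0^\times)_\Q$). The following are equivalent.
\begin{enumerate}
\item $\cur L$ lifts to $\Pic(\cur X)_\Q$ (resp.\ $\Pic(\cur X^\times)_\Q$).
\item $c_1(\cur L)$ is the restriction of a class $\alpha\in H^2(\cur X)_\Q$ with $\varphi(\alpha)=p\alpha$.
\item $s(c_1(\cur L))$ lies in the subspace $H^2_\rig(X/\cur E^\dagger)$ of $H^2_\rig(X/\cur R)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Take for $\alpha$ the Chern class of a lift of $\cur L$. In the logarithmic case, first use Lemma \ref{logpic} to represent this lift by an element of $\Pic(\cur X)_\Q$.

(2)$\Rightarrow$(1). By Lemma \ref{logpic} we may assume that $\cur L\in\Pic(X_0)_\Q$. After multiplying $\cur L$ and $\alpha$ by a positive integer, we may assume that $\cur L$ is a line bundle, that $\alpha\in H^2(\cur X)$, and that the equations $\alpha|_{X_0}=c_1(\cur L)$ and $\varphi(\alpha)=p\alpha$ hold integrally. Now apply Theorem \ref{key}.

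(2)$\Rightarrow$(3). The element $\beta=\alpha-s(c_1(\cur L))$ of the free $\cur R^+$-module $H\otimes\cur R^+$ is divisible by $t$, and satisfies $\varphi(\beta)=p\beta$. Thus $\beta=p^{-n}\varphi^n(\beta)$ is divisible by $t^{p^n}$ for every $n$, and so $\beta=0$. Hence $s(c_1(\cur L))$ lies in $H\subset H^2_\rig(X/\cur E^\dagger)$.

(3)$\Rightarrow$(2). In a basis of $H$, the coordinates of $\alpha=s(c_1(\cur L))$ lie in $\cur R^+\cap\cur E^\dagger=\cur E^+$. So $\alpha\in H$. By (D), it restricts to $c_1(\cur L)$ and satisfies $\varphi(\alpha)=p\alpha$.
\end{proof}

\begin{thebibliography}{BLMP26}

\bibitem[AKN23]{AKN23} B. Antieau, A. Krause and T. Nikolaus, \emph{Prismatic cohomology relative to $\delta$-rings}, preprint (2023).

\bibitem[Bei13]{Bei13} A. Beilinson, \emph{On the crystalline period map}, Camb. J. Math. \textbf{1} (2013), 1--51. Numbering as in arXiv:1111.3316.

\bibitem[BO83]{BO83} P. Berthelot and A. Ogus, \emph{$F$-isocrystals and de Rham cohomology. I}, Invent. Math. \textbf{72} (1983), 159--199.

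\bibitem[BL22]{BL22} B. Bhatt and J. Lurie, \emph{Absolute prismatic cohomology}, arXiv:2201.06120.

\bibitem[BLMP26]{BLMP26} F. Binda, T. Lundemo, A. Merici and D. Park, \emph{On the $p$-adic deformation problem for the $K$-theory of semistable schemes}, arXiv:2601.14146.

\bibitem[dJ]{dJ} A. J. de Jong, \emph{On a result of Artin}, unpublished note, \url{https://www.math.columbia.edu/~dejong/papers/crystalline.pdf}.

\bibitem[Dwo58]{Dwo58} B. Dwork, \emph{Norm residue symbol in local number fields}, Abh. Math. Sem. Univ. Hamburg \textbf{22} (1958), 180--190.

\bibitem[EGA3]{EGA3} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES \textbf{11} (1961).

\bibitem[HK94]{HK94} O. Hyodo and K. Kato, \emph{Semi-stable reduction and crystalline cohomology with logarithmic poles}, Ast\'erisque \textbf{223} (1994), 221--268.

\bibitem[Kat87]{Kat87} K. Kato, \emph{On $p$-adic vanishing cycles (application of ideas of Fontaine--Messing)}, Algebraic geometry, Sendai 1985, Adv. Stud. Pure Math. \textbf{10} (1987), 207--251.

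\bibitem[Kat89]{Kat89} K. Kato, \emph{Logarithmic structures of Fontaine--Illusie}, Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989, 191--224.

\bibitem[Katz73]{Katz73} N. Katz, \emph{Travaux de Dwork}, S\'eminaire Bourbaki, Exp. 409, Lecture Notes in Math. \textbf{317}, Springer, 1973.

\bibitem[Ked04]{Ked04} K. S. Kedlaya, \emph{Full faithfulness for overconvergent $F$-isocrystals}, Geometric aspects of Dwork theory, de Gruyter, 2004, 819--835.

\bibitem[LP16]{LP16} C. Lazda and A. P\'al, \emph{Rigid cohomology over Laurent series fields}, Algebra and Applications \textbf{21}, Springer, 2016.

\bibitem[LP19]{LP19} C. Lazda and A. P\'al, \emph{Cycle classes in overconvergent rigid cohomology and a semistable Lefschetz $(1,1)$ theorem}, Compos. Math. \textbf{155} (2019), 1025--1045. Numbering as in arXiv:1701.05017.

\bibitem[Mor14]{Mor14} M. Morrow, \emph{A variational Tate conjecture in crystalline cohomology}, arXiv:1408.6783.

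\bibitem[Mor15]{Mor15} M. Morrow, \emph{$K$-theory and logarithmic Hodge--Witt sheaves of formal schemes in characteristic $p$}, arXiv:1512.04703.

\bibitem[Yam11]{Yam11} G. Yamashita, \emph{The $p$-adic Lefschetz $(1,1)$ theorem in the semistable case, and the Picard number jumping locus}, Math. Res. Lett. \textbf{18} (2011), 107--124.

\end{thebibliography}

\end{document}
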